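\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem*{main}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title[The fixed-genus boundary theorem]{A short proof of the fixed-genus boundary theorem for moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Watanabe proved that, for $g\ge3$, adjoining to $\M_{g,n}$ the separating boundary divisors with a side of fixed genus $h$ carrying at most two markings already gives the relative completion of the moduli stack of curves of compact type. We give a short proof that uses no Hodge theory, no higher Johnson homomorphisms and no level covers. Its core is a version of the classical fact that sectional curvatures determine a curvature tensor. The proof also removes the hypothesis $\ell\ne2$ in positive characteristic.
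\end{abstract}
\maketitle

\section{Introduction}

Fix $g\ge3$, $n\ge0$ and $1\le h\le g-1$. Let $\M^c_{g,n}$ be the moduli stack of stable $n$-pointed genus-$g$ curves of compact type. Let $\Delta_{a,S}$ be the separating boundary divisor with a side of genus $a$ carrying exactly the markings in $S\subseteq\{1,\dots,n\}$. For a collection $\D$ of separating divisors, let $\M_\D^\circ\subseteq\M^c_{g,n}$ be the union of $\M_{g,n}$ and the one-node loci of the members of $\D$.

We work in either of two settings.
\begin{itemize}
\item \emph{Betti:} stacks over $\C$, orbifold fundamental groups, and any coefficient field $F$ of characteristic zero, for instance $\Q$.
\item \emph{\'Etale:} stacks over an algebraically closed field $k$, \'etale fundamental groups, and $F=\Q_\ell$ for any prime $\ell\ne\operatorname{char}k$.
\end{itemize}
Let $H$ be the first homology of a smooth fibre with coefficients in $F$; Tate twists are suppressed. For $X=\M^\circ_\D$ or $\M^c_{g,n}$, let $\cG(X)$ be the completion of $\pi_1(X)$ relative to the monodromy $\pi_1(X)\to\Sp(H)$ of the Jacobian. In the \'etale setting this means the continuous completion. Let $\theta\in\Lambda^2H$ be the symplectic class, and put $\Lambda^3_0H=\Lambda^3H/(\theta\wedge H)$.

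\begin{main}
Suppose that $\D$ contains $\Delta_{h,S}$ for every $S$ with $|S|\le2$. In both settings, inclusion induces an isomorphism $\cG(\M^\circ_\D)\xrightarrow{\sim}\cG(\M^c_{g,n})$, and
\[
\cG(\M^c_{g,n})\cong\bigl(\Lambda^3_0H\oplus H^{\oplus n}\bigr)\rtimes\Sp(H).
\]
In particular, the prounipotent radical is commutative, with Lie algebra $\Lambda^3_0H\oplus H^{\oplus n}$.
\end{main}

\subsection*{Previous work}
The theorem is due to Luo and Watanabe, who assume that $\ell$ is odd when $\operatorname{char}k>0$. Taking $\D=\{\Delta_{h,S}:|S|\le2\}$ and $\D=\{\Delta_{h,S}:S\text{ arbitrary}\}$ gives Theorems 1 and 2 of \cite{LW}. As they explain, the description of $\cG(\M^c_{g,n})$ in characteristic zero follows from work of Boggi \cite{Bo} and Hain \cite{H97}, which builds on Johnson's.

The proof in \cite{LW} is the only earlier one we know. It starts from Hain's results on the weight filtration of the completed mapping class group, including the decomposition of its weight $-2$ part into three types of irreducible summands. Each type is then reached by a separate calculation. Two of these use earlier computations of hyperelliptic Johnson homomorphisms. The third uses Hain's presentation of the surface braid Lie algebra and the lantern relation. Positive characteristic is treated by means of relative pro-$\ell$ completions and the nonabelian level covers of Pikaart--de Jong and Boggi--Pikaart.

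\subsection*{What is new}
We give a proof that uses none of those ingredients and that also covers $\ell=2$. The isomorphism is reduced to the vanishing of an equivariant homomorphism $d$ on the group generated by separating twists (Proposition~\ref{key}). For $n=0$ we show that $d$ is given by a bilinear map satisfying a Bianchi identity, and a polarization argument kills this map for every $h$ (Section~\ref{closed}). Point pushing removes the markings one at a time (Section~\ref{marked}). Positive characteristic follows by comparing $H^0$ and $H^1$ on the moduli stack itself (Section~\ref{etale}).

Apart from standard facts about moduli stacks and \'etale cohomology, the only substantial inputs are Johnson's theorem on the unpointed Torelli group and the vanishing of $H^1$ for $\Sp_{2g}(\Z)$. Both are stated in Section~\ref{prelim}, and both also underlie \cite{LW}. We do not discuss the separate lower bound on the number of divisors proved there.

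Some ideas in Section~\ref{closed} have precedents. Hain \cite[\S10]{H97} used commuting bounding pair maps to constrain commutators in the Torelli group. Our contraction $\kappa$ is the familiar bracket of tree diagrams, for which the Bianchi identity is the IHX relation; see \cite{FMS} and its references. Formula \eqref{twist} is an analogue of Morita's formula \cite{Mo} for the second Johnson homomorphism of a separating twist. No results of these three papers are used.

\section{Classical input and the key proposition}\label{prelim}

\subsection*{Relative completion}
Let $\Pi\to\Sp(H)$ be a homomorphism with Zariski-dense image. Its relative completion $\cG$ is the universal extension of $\Sp(H)$ by a prounipotent group to which the homomorphism lifts. The image of $\Pi$ in $\cG$ is Zariski dense; see \cite[\S3]{H08}.

Let $\cC(\Pi)$ be the category of finite-dimensional $F$-representations of $\Pi$ that admit a filtration whose graded pieces come from algebraic representations of $\Sp(H)$. For profinite $\Pi$, all homomorphisms and representations are required to be continuous. The universal property gives the usual Tannakian description $\operatorname{Rep}\cG=\cC(\Pi)$. Hence a homomorphism $\Pi\to\Pi'$ over $\Sp(H)$ induces an isomorphism of completions if and only if $\cC(\Pi')\to\cC(\Pi)$ is an equivalence.

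\subsection*{Mapping class groups}
Let $\Gamma_{g,n}$ be the mapping class group of a closed oriented surface $\Sigma$ of genus $g$, fixing each of the points $x_1,\dots,x_n$. Put $H_\Z=H_1(\Sigma,\Z)$, with intersection form $\langle\ ,\ \rangle$. Until Section~\ref{etale}, $H=H_\Z\otimes F$. Let $T_{g,n}$ be the kernel of the surjection $\Gamma_{g,n}\to\Sp(H_\Z)$. Let $K_{g,n}\subseteq T_{g,n}$ be generated by the Dehn twists $t_c$ about separating curves $c$. We omit $n$ when it is zero. A separating curve, or its twist, has \emph{type} $(a,S)$ if one side has genus $a$ and contains exactly the $x_i$ with $i\in S$.

We use the following results. All signs depend only on conventions.

\smallskip\noindent\textbf{(J)} (Johnson \cite{J80,J85}.) There is an equivariant homomorphism $\tau:T_{g,1}\to\Lambda^3H_\Z$ that kills $K_{g,1}$ and sends the point push along $\gamma$ to $\pm\theta\wedge[\gamma]$. It induces an isomorphism
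\[
\tau:T_g/K_g\xrightarrow{\sim}\Lambda^3H_\Z/(\theta\wedge H_\Z).
\]
If disjoint nonseparating curves $c,c'$ cobound a subsurface whose handles have symplectic basis $u_i,v_i$, and $c$ has the boundary orientation, then the \emph{bounding pair map} $t_ct_{c'}^{-1}$ has image $\pm\sum_i u_i\wedge v_i\wedge[c]$.

\smallskip\noindent\textbf{(P)} (Point and disc pushing, due to Birman and Johnson; see \cite[\S4.2]{FM}.) The kernel of $\Gamma_{g,n}\twoheadrightarrow\Gamma_{g,n-1}$ is $\pi_1(\Sigma\smallsetminus\{x_1,\dots,x_{n-1}\},x_n)$. A simple loop $\gamma$ corresponds to $t_{\gamma'}t_{\gamma''}^{-1}$, where $\gamma',\gamma''$ are its parallel copies on either side of $x_n$. Similarly, let $B\subset\Sigma$ have genus at least $2$ and a single boundary curve $c$, and let $\widehat B$ be $B$ capped with a disc. Pushing the disc maps the fundamental group of the unit tangent bundle of $\widehat B$ to mapping classes supported in $B$. The fibre goes to $t_c^{\pm1}$, and a simple loop $\gamma$ has a lift going to $t_{\gamma'}t_{\gamma''}^{-1}$, where $\gamma',\gamma''$ pass on either side of the disc.

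\smallskip\noindent\textbf{(V)} (Bass--Milnor--Serre \cite[\S16]{BMS}; also Raghunathan.) For every algebraic representation $V$ of $\Sp(H)$, one has $H^1(\Sp(H_\Z),V)=0$.

\smallskip
The next two sections prove the following statement.

\begin{proposition}\label{key}
Let $V$ be an algebraic representation of $\Sp(H)$. Let $d:K_{g,n}\to V$ be a homomorphism with $d(\phi f\phi^{-1})=\phi\cdot d(f)$ for all $\phi\in\Gamma_{g,n}$ and $f\in K_{g,n}$. If $d$ kills the twists of type $(h,S)$ for all $|S|\le2$, then $d=0$.
\end{proposition}

\section{Closed surfaces}\label{closed}

In this section $n=0$, and we write wedge products by juxtaposition. For a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$, put $\theta_i=a_ib_i$, so that $\theta=\sum_i\theta_i$. Define
\begin{gather*}
\kappa:\Lambda^3H\otimes\Lambda^3H\longrightarrow\Lambda^2H\otimes\Lambda^2H,\\
\kappa(u_1u_2u_3\otimes v_1v_2v_3)=\sum_{i,j\in\Z/3}\langle u_i,v_j\rangle\,u_{i+1}u_{i+2}\otimes v_{j+1}v_{j+2}.
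\end{gather*}

\begin{lemma}\label{contraction}
The map $\kappa$ is onto. Its kernel is spanned by the $\Sp(H)$-translates of the tensors $\theta_1a_3\otimes\theta_2a_m$ with $3\le m\le g$.
\end{lemma}

\begin{proof}
Use the form to identify the second copy of $H$ with $H^*$. Then $\kappa$ becomes the $\GL(H)$-equivariant contraction
\[
\Lambda^3H\otimes\Lambda^3H^*\longrightarrow\Lambda^2H\otimes\Lambda^2H^*.
\]
Up to sign, this is the bidegree $(3,3)$ part of the dual Lefschetz operator $\Lambda^6\to\Lambda^4$ of the symplectic space $H\oplus H^*$. It is therefore onto, since $6\le\dim H$. By Pieri's rule, $\Lambda^pH\otimes\Lambda^pH^*$ has exactly $p+1$ irreducible summands for $p\le g$. So $\ker\kappa$ is an irreducible $\GL(H)$-module.

It follows that $\ker\kappa$ is spanned by the translates of $\theta_1a_3\otimes\theta_2a_3$ under any nonempty Zariski-open subset of $\GL(H)$. Each translate lies in $\Lambda^3E\otimes\Lambda^3E'$ for a pair of mutually orthogonal $3$-spaces $E,E'\subset H$. Take the open subset on which neither space is isotropic; it contains the identity. On it we can write $E=P\oplus Fx$ and $E'=P'\oplus Fy$, where $P,P'$ are orthogonal symplectic planes, $x,y\in(P+P')^\perp$, and $\langle x,y\rangle=0$. In a suitable symplectic basis, the translate is a multiple of $\theta_1a_3\otimes\theta_2a_3$ if $x$ and $y$ are proportional, and of $\theta_1a_3\otimes\theta_2a_4$ otherwise.
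\end{proof}

A separating curve with sides $A$ and $B$ splits $H$ orthogonally, and so gives a decomposition $\theta=\theta_A+\theta_B$.

\begin{lemma}\label{curvature}
Let $V$ be an algebraic representation of $\Sp(H)$, and let $d:K_g\to V$ be any equivariant homomorphism. There is a symmetric $\Sp(H)$-equivariant bilinear map $Q:\Lambda^2H\times\Lambda^2H\to V$ such that
\begin{equation}\label{bianchi}
\sum_{\mathrm{cyc}}Q(xu,vw)=\sum_{\mathrm{cyc}}\langle x,u\rangle\,Q(\theta,vw)
\qquad(x,u,v,w\in H),
\end{equation}
where the sums run over the cyclic permutations of $(u,v,w)$, and such that
\begin{equation}\label{twist}
d(t_c)=\pm\tfrac12\,Q(\theta_A,\theta_B)
\end{equation}
for every essential separating curve $c$ with sides $A,B$.
\end{lemma}

\begin{proof}
By (J), commutators of elements of $T_g$ lie in $K_g$. Since $T_g$ acts trivially on $V$, the map $(f,f')\mapsto d([f,f'])$ is additive in each variable, and it vanishes if $f$ or $f'$ lies in $K_g$. By (J) again, there is an alternating bilinear map $\omega:\Lambda^3H\times\Lambda^3H\to V$ with
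\[
\omega(\theta\wedge H,\Lambda^3H)=0,\qquad \omega(\tau f,\tau f')=d([f,f']).
\]
It is equivariant for $\Sp(H_\Z)$, and hence for $\Sp(H)$ by Zariski density.

Take a standard system of handles, and let $m\ge3$. A curve representing $a_3$, together with its band sum with the boundary of the first handle, is a bounding pair with class $\pm\theta_1a_3$. In the same way we get a bounding pair with class $\pm\theta_2a_m$. The two pairs can be drawn disjointly; if $m=3$, attach the two bands on opposite sides of $a_3$. So the two bounding pair maps commute, and $\omega(\theta_1a_3,\theta_2a_m)=0$. By Lemma~\ref{contraction},
\[
\omega=Q\circ\kappa
\]
for a unique bilinear map $Q$. Uniqueness makes $Q$ equivariant. It also makes $Q$ symmetric, because $\omega$ and $\langle\ ,\ \rangle$ are both alternating.

The identity $\sum_i(\langle a_i,u\rangle b_i-\langle b_i,u\rangle a_i)=u$ gives
\[
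\kappa(\theta x\otimes uvw)=\sum_{\mathrm{cyc}}\bigl(ux+\langle x,u\rangle\theta\bigr)\otimes vw.
\]
Thus \eqref{bianchi} is the equation $\omega(\theta x,uvw)=0$.

For \eqref{twist}, we may assume that $B$ has genus $b\ge2$, since $g\ge3$. Choose a standard basis adapted to $c$, and let $J$ index the handles of $B$. Apply (P) to standard generators of $\pi_1(\widehat B)$. This gives bounding pair maps $f_j,f'_j$ for $j\in J$. Each of these pairs bounds the union of $A$ and a pair of pants, so $\tau f_j=\epsilon\,\theta_Aa_j$ and $\tau f'_j=\epsilon\,\theta_Ab_j$ for a single sign $\epsilon$. The unit tangent bundle of $\widehat B$ has Euler number $2-2b$, so
\[
\prod_{j\in J}[f_j,f'_j]=t_c^{\pm(2b-2)}.
\]
Apply $d$, and use $\theta_Ab_j\equiv-(\theta_B-\theta_j)b_j$ modulo $\theta\wedge H$:
\begin{align*}
\pm(2b-2)\,d(t_c)&=-\sum_{j\in J}\omega\bigl(\theta_Aa_j,(\theta_B-\theta_j)b_j\bigr)\\
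&=-\sum_{j\in J}Q(\theta_A,\theta_B-\theta_j)=-(b-1)\,Q(\theta_A,\theta_B).
\end{align*}
The second equality holds because the only nonzero pairing that occurs in $\kappa$ is $\langle a_j,b_j\rangle=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $n=0$]
By \eqref{twist}, it suffices to show that $Q=0$. Put $\theta_A=\theta_1+\dots+\theta_h$. The hypothesis, \eqref{twist} and equivariance give
\begin{equation}\label{hyp}
Q(\theta_A,\theta-\theta_A)=0\quad\text{for every symplectic basis of }H.
\end{equation}

\emph{Step 1: isotropic planes.} For $s\in F$, replace $b_1$ by $b_1+sa_g$ and $b_g$ by $b_g+sa_1$. The basis remains symplectic, and $\theta_A$ becomes $\theta_A+s\,a_1a_g$. The coefficient of $s^2$ in \eqref{hyp} gives $Q(a_1a_g,a_1a_g)=0$. Since the basis is arbitrary,
\begin{equation}\label{isotropic}
Q(xy,xy)=0\quad\text{whenever }\langle x,y\rangle=0.
\end{equation}

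\emph{Step 2: symplectic planes.} Write $Q_{ij}=Q(\theta_i,\theta_j)$, and let $i\ne j$. The vectors $x=a_i+sa_j$ and $y=b_j-sb_i$ are orthogonal, and
\[
xy=a_ib_j+s(\theta_j-\theta_i)+s^2\,b_ia_j.
\]
The coefficient of $s^2$ in \eqref{isotropic} gives
\[
Q(a_ib_j,b_ia_j)=Q_{ij}-\tfrac12(Q_{ii}+Q_{jj}).
\]
Replacing $(a_j,b_j)$ by $(-b_j,a_j)$ shows that $Q(a_ia_j,b_jb_i)$ has the same value. Hence \eqref{bianchi}, with $(x,u,v,w)=(a_i,b_i,a_j,b_j)$, reads
\begin{equation}\label{linear}
3Q_{ij}-Q_{ii}-Q_{jj}=Q(\theta,\theta_j).
\end{equation}
The left side is symmetric in $i$ and $j$. So $q:=Q(\theta,\theta_j)=\sum_iQ_{ij}$ does not depend on $j$. Summing \eqref{linear} over $j\ne i$ gives
\[
(g+1)\,Q_{ii}=(4-g)\,q-\sum_{j=1}^gQ_{jj}.
\]
Thus all the $Q_{ii}$ are equal. By \eqref{linear}, all the $Q_{ij}$ with $i\ne j$ are then equal as well. Now \eqref{hyp} says that $h(g-h)Q_{12}=0$. It follows that $q=Q_{11}$, whereas \eqref{linear} gives $q=-2Q_{11}$. Hence $Q_{11}=q=0$.

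\emph{Step 3: polarization.} The basis was arbitrary, so $Q(xy,xy)=0$ and $Q(\theta,xy)=0$ whenever $\langle x,y\rangle\ne0$. By Zariski density, both identities hold for all $x,y$. Polarizing the first in $y$ gives $Q(xu,xw)=0$. Therefore $Q(xu,vw)$ is alternating in all four variables, and \eqref{bianchi} becomes $3Q(xu,vw)=0$.
\end{proof}

\section{Marked points}\label{marked}

Let $n\ge1$. Let $\pi=\pi_1(\Sigma\smallsetminus\{x_1,\dots,x_{n-1}\},x_n)\subset T_{g,n}$ be the point-pushing subgroup, and let $\pi^0=\ker(\pi\to H_\Z)$. Say that a simple loop in $\pi$ has type $(a,S)$, where $S\subseteq\{1,\dots,n-1\}$, if it bounds a genus-$a$ subsurface whose interior contains exactly the markings in $S$. By (P), such a loop is, up to inversion, a twist of type $(a,S\cup\{n\})$ times the inverse of a twist of type $(a,S)$.

\begin{lemma}\label{push}
The group $\pi^0$ is normally generated in $\pi$ by loops of the types $(1,\varnothing)$ and $(0,\{m\})$ with $m<n$. Forgetting $x_n$ gives an exact sequence
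\[
1\longrightarrow\pi^0\longrightarrow K_{g,n}\longrightarrow K_{g,n-1}\longrightarrow1.
\]
\end{lemma}

This is known (compare \cite[Appendix]{Pu} and \cite{Bo}), and has a short direct proof.

\begin{proof}
View $\Sigma$ as a regular $4g$-gon with centre $x_n$ and opposite sides identified. The segments joining midpoints of opposite sides give simple loops $\lambda_1,\dots,\lambda_{2g}$. Their complement is a disc, in which we place the other marked points. So $\pi$ is generated by the $\lambda_i$ and by loops of type $(0,\{m\})$.

Any two of the $\lambda_i$ cross exactly once, so a neighbourhood of their union is a one-holed torus. Their commutator is therefore conjugate to a loop of type $(1,\varnothing)$. Hence the quotient of $\pi$ by the loops in the statement is abelian and has $2g$ generators. It maps onto $H_\Z$, so it equals $H_\Z$. This proves the first assertion and shows that $\pi^0\subseteq K_{g,n}$.

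Let $\tau_n:T_{g,n}\to\Lambda^3H_\Z$ forget all markings except $x_n$ and then apply $\tau$. It kills $K_{g,n}$, and its restriction $\gamma\mapsto\pm\theta\wedge[\gamma]$ to $\pi$ has kernel $\pi^0$. Thus $\pi\cap K_{g,n}=\pi^0$. Finally, every separating twist in $\Gamma_{g,n-1}$ lifts to a separating twist.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $n\ge1$]
We use induction on $n$. In $\Sigma$, choose $g$ one-holed tori with unmarked interiors and $n-1$ discs, the $m$th of which contains $x_m$ in its interior. Arrange them like petals: they all have $x_n$ on their boundary and are otherwise disjoint. Let $c_1,\dots,c_g$ and $\gamma_1,\dots,\gamma_{n-1}$ in $\pi^0$ be their oriented boundaries. The product of the boundaries of any set of petals, taken in cyclic order, is represented by a simple loop enclosing exactly those petals.

By hypothesis, $d$ kills the loops of types $(h,\varnothing)$ and $(h,\{m\})$. So for every $h$-element set $I\subset\{1,\dots,g\}$ and every $m<n$,
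\[
\sum_{i\in I}d(c_i)=0,\qquad d(\gamma_m)+\sum_{i\in I}d(c_i)=0.
\]
Thus $d(\gamma_m)=0$. Since $1\le h\le g-1$, exchanging one element of $I$ shows that the $d(c_i)$ are all equal, and therefore zero.

Loops of the same type are conjugate in $\Gamma_{g,n}$ up to inversion, and $\ker d$ is normal in $\Gamma_{g,n}$. By Lemma~\ref{push}, $d$ kills $\pi^0$ and descends to an equivariant homomorphism on $K_{g,n-1}$. This homomorphism kills the twists of type $(h,S)$ with $|S|\le2$, since they lift to twists of the same type. It vanishes by induction.
\end{proof}

\section{Proof of the theorem in the Betti setting}

Write $\Gamma,T,K$ for $\Gamma_{g,n},T_{g,n},K_{g,n}$. The fundamental group of $\M_{g,n}$ is $\Gamma$, and a meridian of $\Delta_{a,S}$ is a twist of type $(a,S)$. Adjoining a divisor kills its meridians. Hence $\pi_1(\M^c_{g,n})=\Gamma/K$ and $\pi_1(\M^\circ_\D)=\Gamma/N$, where $N\subseteq K$ is generated by the twists whose types lie in $\D$.

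\subsection*{The isomorphism}
We must show that $\cC(\Gamma/K)=\cC(\Gamma/N)$, that is, that $K$ acts trivially on every $E\in\cC(\Gamma/N)$. Let $0=E_0\subset\dots\subset E_r=E$ be a filtration with algebraic graded pieces. The claim is clear for $r\le1$. For $r\ge2$, induction shows that $K$ acts trivially on $E_{r-1}$ and on $E/E_1$. Then $f\mapsto f-1$ is an equivariant homomorphism
\[
K\longrightarrow\Hom(E/E_{r-1},E_1)
\]
that kills $N$. It is zero by Proposition~\ref{key}.

\subsection*{The radical}
Put $L_n=T_{g,n}/K_{g,n}$. For $n\ge1$, Lemma~\ref{push} gives an exact sequence
\[
1\longrightarrow H_\Z\longrightarrow L_n\longrightarrow L_{n-1}\longrightarrow1,
\]
and $\tau_n$ is injective on $H_\Z$. So $L_n$ embeds equivariantly in $L_{n-1}\times\Lambda^3H_\Z$. By (J) and induction, $L_n$ is free abelian and $W:=L_n\otimes F$ is an algebraic representation of $\Sp(H)$. By semisimplicity, $W\cong\Lambda^3_0H\oplus H^{\oplus n}$.

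Let $\cG$ be the completion of $\Gamma/K$, and let $\cU$ be its prounipotent radical. Since $L_n$ is abelian, $L_n\to\cU(F)$ extends to a homomorphism $\iota:W\to\cU$ from the vector group $W$. Its image is the Zariski closure of the image of $L_n$, so it is normal in $\cG$. Every representation of $\cG/\iota(W)$ lies in $\cC(\Sp(H_\Z))$, and so comes from $\Sp(H)$ by (V). Hence $\iota$ is onto.

The central element $-1\in\Sp(H_\Z)$ acts on $W$ by $-1$, so $H^2(\Sp(H_\Z),W)=0$. Therefore $L_n\to W$ extends to a homomorphism $\Gamma/K\to W\rtimes\Sp(H)$ over $\Sp(H)$. The induced map $\cG\to W\rtimes\Sp(H)$ restricts on $\cU$ to a left inverse of $\iota$. It is therefore an isomorphism. \qed

\section{Proof of the theorem in the \'etale setting}\label{etale}

\subsection*{Characteristic zero}
By the Riemann existence theorem and invariance under extension of algebraically closed fields of characteristic zero, the \'etale fundamental groups are the profinite completions $\widehat\Pi$ of the groups $\Pi=\Gamma/N$ and $\Pi=\Gamma/K$, compatibly with monodromy.

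Take $F=\Q_\ell$. Every object of $\cC(\Pi)$ preserves a $\Z_\ell$-lattice. Indeed, choose invariant lattices in the graded pieces, and rescale them so that finitely many generators of $\Pi$ and their inverses have integral off-diagonal blocks. So every object extends uniquely and continuously to $\widehat\Pi$. Thus $\cC(\widehat\Pi)=\cC(\Pi)$, and the theorem follows from the Betti case with $F=\Q_\ell$.

\subsection*{Characteristic $p>0$}
Let $R$ be the ring of Witt vectors of $k$, and let $\overline X=\overline\M_{g,n/R}$. This is a smooth proper Deligne--Mumford stack over $R$. Its boundary is a relative normal crossings divisor, and its coarse space is projective \cite{DM,Kn}. The following lemma is standard for schemes (compare \cite[XIII]{SGA1}). We give the argument for the stack.

\begin{lemma}\label{specialization}
Let $X\subseteq\overline X$ be the complement of a union of boundary divisors, and let $X_s$ be its special fibre or its geometric generic fibre. For every locally constant sheaf $\cF$ of finite abelian $\ell$-groups on $X$, the restriction maps $H^i(X,\cF)\to H^i(X_s,\cF)$ are bijective.
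\end{lemma}

\begin{proof}
Let $j:X\to\overline X$ and $j_s:X_s\to\overline X$ be the natural maps, and let $C$ be the cone of $Rj_*\cF\to Rj_{s*}(\cF|_{X_s})$. We must show that $R\Gamma(\overline X,C)=0$.

We first show that $C$ vanishes along the special fibre. Let $Y$ be the strict localization of $\overline X$ at a geometric point of that fibre. The preimage of $X$ is $U=\{z_1\cdots z_r\ne0\}$, where the $z_i$ are part of a coordinate system over $R$. The claim is that $H^*(U,\cF)\to H^*(U_s,\cF)$ is bijective.

The generic points of the divisors $z_i=0$ have characteristic zero, so $\cF$ is tamely ramified. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, it becomes constant after adjoining $e$th roots of the $z_i$, for some $e$ prime to $p$. This gives a Galois cover of $U$ of the same form as $U$. By the Hochschild--Serre spectral sequence and d\'evissage, we may therefore assume that $\cF=\Z/\ell$. For $r=0$, the claim is then the local acyclicity of smooth morphisms \cite[XV, \S2]{SGA4}. The general case follows by induction on $r$ from the Gysin sequence of the smooth relative divisor $z_r=0$ in $\{z_1\cdots z_{r-1}\ne0\}$. This sequence is compatible with base change by relative purity \cite[XVI, \S3]{SGA4}.

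Now let $\nu:\overline X\to M$ be the coarse space. \'Etale locally on $M$, the stack is the quotient of a finite $M$-scheme by a finite group \cite[\S11.3]{Ol}. So $R\nu_*$ is locally a finite pushforward followed by finite group cohomology, and $R\nu_*C$ vanishes along $M_k$. Proper base change for the scheme $M$ \cite[XII, \S5]{SGA4} gives
\[
R\Gamma(\overline X,C)=R\Gamma(M,R\nu_*C)=R\Gamma\bigl(M_k,(R\nu_*C)|_{M_k}\bigr)=0.\qedhere
\]
\end{proof}

Suppose in addition that $X\subseteq\M^c_{g,n/R}$, so that the Jacobian defines a symplectic representation of $\pi_1(X)$. We claim that, for both fibres, $\pi_1(X_s)\to\pi_1(X)$ induces an isomorphism of relative completions.

Apply the lemma in degree $0$ to the sheaves $\mathbb F_\ell[G]$, for the finite quotients $G$ of $\pi_1(X)$. This shows that $X_s$ is connected and that $\pi_1(X_s)\to\pi_1(X)$ is onto. So $X$ and its two fibres have the same monodromy group. It is Zariski dense because this is true on the generic fibre.

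In degrees $0$ and $1$, the cohomology of a finite locally constant sheaf is that of the fundamental group. Choose an invariant lattice, pass to the limit over its finite quotients, and invert $\ell$. The lemma then gives
\[
H^i_{\mathrm{cts}}(\pi_1(X),E)\xrightarrow{\sim}H^i_{\mathrm{cts}}(\pi_1(X_s),E)\qquad(i=0,1)
\]
for every finite-dimensional continuous $\Q_\ell$-representation $E$ of $\pi_1(X)$. Taking $E=\Hom(E'',E')$ shows that restriction is bijective on morphisms and on extension classes. Hence $\cC(\pi_1(X))\to\cC(\pi_1(X_s))$ is fully faithful. It is essentially surjective by induction on the length of a filtration, since the algebraic graded pieces extend to $X$. This proves the claim.

Apply the claim to $X^c=\M^c_{g,n/R}$ and to the open substack $X_\D\subseteq X^c$ obtained by removing the separating divisors not in $\D$. Choose base points in the two fibres of $\M_{g,n/R}$ and an \'etale path between them. Writing $\bar\eta$ for the geometric generic point, we obtain a commutative diagram over $\Sp(H)$:
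\[
\begin{array}{ccccc}
\cG(X_{\D,\bar\eta})&\xrightarrow{\ \sim\ }&\cG(X_\D)&\xleftarrow{\ \sim\ }&\cG(X_{\D,k})\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\cG(X^c_{\bar\eta})&\xrightarrow{\ \sim\ }&\cG(X^c)&\xleftarrow{\ \sim\ }&\cG(X^c_k).
\end{array}
\]
In each fibre, the complement of $\M^\circ_\D$ in $X_\D$ consists of curves with at least two nodes, so it has codimension at least two. By purity \cite[X, \S3]{SGA1}, the two stacks have the same fundamental group. The diagram therefore transfers both assertions of the theorem from $\bar\eta$, which has characteristic zero, to $k$. \qed

\end{document}
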